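\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ov}{\overline}

\begin{document}
\title[The module structure for cycles with modulus]{An elementary proof of the module structure for cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{algebraic cycle, moving lemma, modulus}
\subjclass[2020]{Primary 14C25; Secondary 14C15, 19E15}

\begin{abstract}
We give an elementary proof of the theorem of Krishna and Park that the higher Chow ring of a smooth quasi-projective scheme acts on its higher Chow groups with modulus. No moving lemma or localization theorem is assumed. Cycles are moved by monomial substitutions and linear projections, without blow-ups.

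We also give a short proof of their vanishing theorem for $0$-cycles, which removes its characteristic $0$ hypothesis.
\end{abstract}

\maketitle

\section{Introduction}

The higher Chow groups with modulus $\CH_s(X|D,n)$ of Binda, Kerz and Saito (see \cite{BS}) generalize both Bloch's higher Chow groups and the additive higher Chow groups. Krishna and Levine \cite{KL} made the Chow ring of a smooth projective variety act on the additive groups. Krishna and Park extended this as follows \cite[Theorems 1.1 and 3.12]{KP}.

\begin{thm}\label{thm:main}
For smooth quasi-projective schemes $X$ over a field $k$ with effective Cartier divisors $D$, there are products
\[
\cap:\CH^r(X,m)\otimes\CH_s(X|D,n)\to\CH_{s-r}(X|D,m+n),
\]
given by intersection on cycles in good position. Write $\cup$ when $D=\emptyset$. Let $(Y,E)$ be a second such pair and $f:X\to Y$ a morphism.
\begin{enumerate}
\item $[X]\cap b=b$ and $(a\cup a')\cap b=a\cap(a'\cap b)$.
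\item If $f$ is flat and $D=f^*E$, then $f^*(a\cap b)=f^*a\cap f^*b$.
\item If $f$ is proper and $D\ge f^*E$, then $f_*(f^*a\cap b)=a\cap f_*b$.
\item If $f$ is flat and proper and $D=f^*E$, then $f_*(a\cap f^*b)=f_*a\cap b$.
\end{enumerate}
\end{thm}

The difficulty is to put an ordinary higher Chow cycle in good position. For this, \cite{KP} quotes Bloch's moving lemma \cite{Bl1}, \cite{Bl2}. In the quasi-projective case that lemma rests on the localization theorem, because the closure of a cycle in a compactification may meet the faces improperly. The proofs of localization in \cite{Bl2}, \cite{Le2} and \cite{Park} use Spivakovsky's solution \cite{Sp} of Hironaka's polyhedra game to find a tower of blow-ups of the cube. They then construct subdivisions and homotopies along the tower.

Our proof replaces this machinery by one observation. Any $\dim Z+1$ coordinates satisfy a polynomial relation on a cycle $Z$. After a monomial substitution whose exponent vectors lie in a narrow cone, such a relation is a monomial times a relation that stays nontrivial over every point of the cube. This bounds the dimension of the closure on all faces (Lemma \ref{lem:small}). A triangulation of a sphere reduces us to narrow cones. Linear projection, followed by a fixed one-parameter unipotent group, then finishes the moving by a dimension count. Beyond basic algebraic geometry, we use only the intersection product of \cite{Fulton}, the normalization theorem for simplicial abelian groups, and the acyclic carrier theorem.

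Several ideas come from earlier work. Subdividing a cube at a general point is due to Bloch \cite{Bl2}; see also \cite{Le2}, \cite{Kai}. Induction on the excess by linear projections is Chow's method, as adapted in \cite{Bl1} and \cite[Part I, II.3.5]{Le1}. Lemma \ref{lem:small} is an elementary form of the principle behind tropical compactifications \cite{Tev}, argued in the manner of Bieri and Groves \cite{BG}. Chain complexes of rational cones are used for another purpose in \cite{Xu}. The passage from moving to products in \S\ref{sec:module} condenses that of \cite{KL}, \cite{KP}. Our contribution is the proof in \S\ref{sec:moving}.

In \S\ref{sec:zero}, which is independent of \S\S\ref{sec:moving}--\ref{sec:module}, we also reprove \cite[Theorem 1.2]{KP}. Case (1) was proved there in characteristic $0$.

\begin{thm}\label{thm:vanish}
Let $r\ge2$. Then $\CH^{r+n}(X|D,n)=0$ in the following cases.
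\begin{enumerate}
\item $k$ is algebraically closed, $X=\A^r$, $\deg D_{\rm red}\le r$ and $n\ge0$.
\item $k$ is a finite field or its algebraic closure, $X$ is affine of pure dimension $r$, and $n\ge1$.
\end{enumerate}
\end{thm}

\noindent\textbf{Conventions:} Schemes are separated and of finite type over $k$. We write $|Z|$ for the support of a cycle and put $\dim\emptyset=-\infty$. A \emph{general} point is one in a suitable dense open set. We often use that the general fiber of a morphism from $S$ to a variety $P$ has dimension at most $\dim S-\dim P$.

\section{Cycle complexes}

Let $\square=\A^1$. The faces of $\square^n$, including $\square^n$ itself, are obtained by setting some coordinates equal to $0$ or $1$. Let $F_n^\infty=\sum_i\{t_i=\infty\}$ on $(\P^1)^n$. The substitution $t=1/(1-y)$ identifies these conventions with those of \cite{KP}.

\subsection{Cycles with modulus}

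\begin{defn}
Let $T$ be a scheme over $\square^n$, and write $T_F$ for the inverse image of a face $F$. We say $T$ has \emph{level $\le b$} if $\dim T_F\le\dim F+b$ for all $F$. A cycle of dimension $s+n$ on $X\times\square^n$ is \emph{admissible} if its support has level $\le s$.
\end{defn}

\begin{defn}[{\cite{BS}}]
A closed subvariety $V\subset X\times\square^n$, not contained in $D\times\square^n$, \emph{has modulus $D$} if $D\le F_n^\infty$ after pull-back to the normalization of its closure $\ov V\subset X\times(\P^1)^n$.
\end{defn}

\begin{lem}[{cf. \cite[Proposition 2.4, Lemma 3.6]{KP}}]\label{lem:modulus}
If $V\subset X\times\square^n$ has modulus $D$, so does every closed subvariety $V'\subset X\times\square^m\times\square^n$ that projects into $V$.
\end{lem}

\begin{proof}
Let $f$ and $g$ be local equations of $F_n^\infty$ and $D$. The modulus condition says that $f/g$ is integral over $\mathcal O_{\ov V}$, so that locally $f^N+a_1f^{N-1}g+\dots+a_Ng^N=0$ with $a_i$ regular. This equation pulls back to $\ov{V'}$. There $f\neq0$, hence $g\ne0$ and $f/g$ is integral. Finally, $f$ divides a local equation of $F_{m+n}^\infty$.
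\end{proof}

The same argument shows that flat pull-back preserves the modulus condition. So does proper push-forward, since a rational function that becomes integral after a proper surjection of varieties was already integral.

By the case $m=0$ of the lemma, the admissible cycles whose components have modulus $D$ form a cubical abelian group, with face maps $\partial_i^0,\partial_i^1$. The complex of a cubical group is its quotient by the degenerate elements, with $\partial=\sum_i(-1)^i(\partial_i^0-\partial_i^1)$. It is naturally isomorphic to the direct summand $\bigcap_i\ker\partial_i^0$, so its formation is exact. In our case it is $z_s(X|D,\bullet)$, with homology $\CH_s(X|D,n)$. We omit $D$ when it is empty, and upper indices denote codimension.

\subsection{Two standard facts}\label{sec:standard}

On smooth schemes, intersection products and pull-backs of cycles are defined as classes on the intersection, or the inverse image, of the supports \cite[\S8.1]{Fulton}. The product is associative and commutative. Pull-back is functorial and multiplicative, extends flat pull-back, and satisfies the projection formula for proper maps. When the supports have at most the expected dimension, these classes are cycles and these rules are equalities of cycles.

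Let $\mu_j:\square^{n+1}\to\square^n$ multiply the $j$-th and $(j+1)$-st coordinates. It maps each face flatly onto a face, so inverse image under $\mu_j$ preserves bounds on the level.

\begin{lem}\label{lem:normal}
Let $A'\subset A$ be cubical groups of cycles, both stable under all $\mu_j^*$. Every homology class of $A/A'$ is represented by some $Z\in A$ with all $\partial_i^\epsilon Z\in A'$.
\end{lem}

\begin{proof}
The subgroups $\bigcap_i\ker\partial_i^0$ of $A/A'$, with degrees lowered by one, form an augmented simplicial abelian group with faces $\partial_i^1$ and degeneracies $\mu_j^*$. By the normalization theorem \cite[Theorem 8.3.8]{Weibel}, each homology class has a representative killed by all faces.
\end{proof}

\section{Moving by monomials and projections}\label{sec:moving}

Let $X$ be smooth and quasi-projective. Fix $q\geq 0$ and a finite set $\sW$ of morphisms $W\to X$ with $W$ equidimensional.

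\begin{defn}
For $e\ge0$, let $A_e$ be the cubical group of admissible cycles $Z$ of codimension $q$ such that $W\times_X|Z|$ has level $\le\dim W-q+e$ for all $W\in\sW$. The complex of $A_0$ is denoted by $z^q_\sW(X,\bullet)$.
\end{defn}

The complex of $A_q$ is all of $z^q(X,\bullet)$, and we shall show that each $A_e/A_{e-1}$ is acyclic. Until Theorem \ref{thm:moving}, assume that $k$ is infinite and that $X$ is connected of dimension $d$, with closure $\ov X\subset\P^N$. Call $Z$ \emph{extendable} if its closure $\ov Z$ on $\ov X\times\square^n$ is admissible. The extendable cycles form a cubical subgroup $A'_e\subset A_e$. Both groups are stable under the $\mu_j^*$.

\subsection{Monomial substitutions}

Divide the coordinates of $\square^m$ into two groups. A \emph{contraction} is a map $\phi:\square^m\to\square^n$, depending on a parameter $c\in\A^n$, with components
\[
\phi_j=a_j+M_j\cdot(c_j-a_j).
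\]
Here $M_j$ is $0$ or a monic monomial in the first group, and $a_j$ is $0$, $1$, or a coordinate of the second group used for no other $j$. Restricting to a face, or omitting a component, gives another contraction.

\begin{lem}\label{lem:general}
Let $\phi$ be a contraction. If $T\to\square^n$ has level $\le b$, so does $\phi^{-1}T\to\square^m$ for general $c$. Hence, if $Z$ is in $A_e$ or $A'_e$, then for general $c$ the cycle $\phi^*Z$ is defined and lies in the same cubical group.
\end{lem}

\begin{proof}
Let $G^\circ$ be a face $G$ of $\square^m$ with its proper faces removed. Consider the map $\A^n\times G^\circ\to\square^n$ given by $\phi$. On $G^\circ$, each $M_j$ is invertible or zero. In the first case $\phi_j$ can replace $c_j$ as a coordinate on the source. In the second, $\phi_j$ is $0$, $1$ or a coordinate of $G$. So the map is a smooth morphism to a face $F$, and the inverse image of $T$ has dimension at most
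\[
\dim T_F+n+\dim G-\dim F\le n+\dim G+b.
\]
Its fiber over a general $c$ has dimension $\le\dim G+b$. Every face is a union of sets $G^\circ$, which proves the first assertion. Apply it to $|Z|$, $W\times_X|Z|$ and $|\ov Z|$ to get the second.
\end{proof}

By a \emph{tuple} we mean a sequence $v=(v_1,\dots,v_m)$ of nonzero vectors of $\Z^n$ lying in one closed orthant. Put $\epsilon_j=0$ if the $j$-th coordinate is nonnegative on that orthant, and $\epsilon_j=1$ otherwise. Define a contraction $\phi_v:\square^m\to\square^n$ by
\[
\phi_v(u)_j=\epsilon_j+(c_j-\epsilon_j)\prod_{i=1}^m u_i^{|v_{ij}|}.
\]
The choice of orthant does not matter, since this equals $c_j$ when $v_{ij}=0$ for all $i$. Call $v$ \emph{$\delta$-small} if no linear form with integer coefficients in $[-\delta,\delta]$ takes both a positive and a negative value on $v_1,\dots,v_m$.

\begin{lem}\label{lem:small}
Let $Z$ be an admissible cycle on $X\times\square^n$. There is an integer $\delta\ge1$ such that, for each $\delta$-small tuple $v$, the cycle $\phi_v^*Z$ is extendable for general $c$.
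\end{lem}

\begin{proof}
Write $\dim Z=n+b$. We may work in each standard chart $\A^N\subset\P^N$ separately; let $x$ be its coordinates. For each set $I$ of $n+b+1$ of the coordinates $(x,t)$, choose a nonzero polynomial $f_I$ in these coordinates that vanishes on $|Z|$. Let $\delta$ bound the degrees of the $f_I$ in all charts.

Let $v$ be $\delta$-small. Expand $f_I=\sum_\chi f_{I,\chi}(x)(t-\epsilon)^\chi$, keeping only the nonzero terms. Then
\[
f_I(x,\phi_v(u))=\sum_\chi f_{I,\chi}(x)(c-\epsilon)^\chi M_\chi(u),
\qquad M_\chi=\prod_i u_i^{\sum_j\chi_j|v_{ij}|}.
\]
On our orthant, $w\mapsto\sum_j(\chi_j-\chi'_j)|w_j|$ is a linear form with coefficients in $[-\delta,\delta]$. So the monomials $M_\chi$ are totally ordered by divisibility. Divide by the smallest to get a polynomial $g_I(x,c,u)$. In $g_I$, the coefficient of some $(c-\epsilon)^\chi$ is exactly $f_{I,\chi}(x)$. Hence for \emph{every} geometric point $u$ of $\square^m$, it is a nonzero polynomial in the coordinates $I$, with $c$ in place of $t$.

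Let $S\subset\A^N\times\A^n\times\square^m$ be the common zero set of the $g_I$. On a component of a fiber of $S\to\square^m$, no $n+b+1$ coordinates are algebraically independent. So these fibers have dimension $\le n+b$, and $S$ has level $\le n+b$. Its fiber $S_c$ over a general $c$ therefore has level $\le b$.

In our chart, the closed set $S_c$ contains the part of $|\phi_v^*Z|$ where $u_1\cdots u_m\ne0$. This part is dense, since $\phi_v^*Z$ is admissible by Lemma \ref{lem:general}. Thus $S_c$ contains the closure of $|\phi_v^*Z|$.
\end{proof}

Let $\sC$ be the complex freely generated by all tuples, including the empty one, with $\partial v=\sum_i(-1)^{i-1}(v_1,\dots,\widehat{v_i},\dots,v_m)$. With $\mathbf e_j$ the standard basis vectors, it contains the cycle
\[
\omega=\sum_{s\in\{\pm1\}^n}s_1\cdots s_n\,(s_1\mathbf e_1,\dots,s_n\mathbf e_n).
\]

\begin{lem}\label{lem:sphere}
For each $\delta$, the cycle $\omega$ is homologous in $\sC$ to a linear combination of $\delta$-small tuples.
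\end{lem}

\begin{proof}
Let $\Sigma=\{\sum|w_j|=1\}\subset\mathbb R^n$, a simplicial sphere with vertices $\pm\mathbf e_j$. Cut it by the finitely many hyperplanes in the definition of smallness, and subdivide barycentrically. This gives a triangulation $\Sigma'$ with rational vertices. Scaling each vertex to a primitive lattice vector maps the augmented ordered chain complexes $C(\Sigma)$ and $C(\Sigma')$ to $\sC$. Simplices of $\Sigma'$ go to $\delta$-small tuples.

We thus have two augmentation-preserving maps $C(\Sigma)\to\sC$: the direct one, and the one through a subdivision map $C(\Sigma)\to C(\Sigma')$. Both carry a simplex $\tau$ into the complex of all tuples in the cone over $\tau$. That complex is acyclic, since prefixing a fixed vector is a null-homotopy. By the acyclic carrier theorem \cite[\S13]{Munkres}, the two maps are homotopic. Evaluate them on $\omega$.
\end{proof}

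\begin{prop}\label{prop:extend}
The inclusion $A'_e\subset A_e$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
We compute in the complex of $A_e/A'_e$, which is zero in degree $0$. By Lemma \ref{lem:normal}, a class of degree $n\geq1$ is represented by $Z\in A_e$ with all $\partial_j^\epsilon Z\in A'_e$. Take $\delta$ from Lemma \ref{lem:small}, and write $\omega=\omega'+\partial\eta$ with $\omega'$ a combination of $\delta$-small tuples. Only finitely many contractions occur below, and we choose $c\in\A^n(k)$ general for all of them.

Suppose a contraction $\phi$ has a component $\phi_j=\epsilon\in\{0,1\}$. Let $\psi$ consist of its other components. By Lemma \ref{lem:general},
\begin{equation}\label{eqn:face}
\phi^*Z=\psi^*\partial_j^\epsilon Z\in A'_e.
\end{equation}
This applies to the restriction of $\phi_v$ to $u_i=0$, because $v_i\ne0$. Restriction to $u_i=1$ deletes $v_i$ from $v$. So the assignment $v\mapsto\phi_v^*Z$, extended linearly, commutes with $\partial$. It kills $\omega'$ by Lemma \ref{lem:small}. Hence $\phi_\omega^*Z$ is a boundary.

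It remains to compare $\phi_\omega^*Z$ with $Z$. Put $h_j(u,t)=t+u(c_j-t)$, and let $\sigma_j$ be the formal difference $[h_j(-,0)]-[h_j(-,1)]$ of maps $\square\to\square$. Put
\[
Z_j=(\sigma_1\times\dots\times\sigma_j\times\id)^*Z,\qquad
Y_j=(\sigma_1\times\dots\times\sigma_{j-1}\times h_j\times\id)^*Z.
\]
Then $Z_0=Z$ and $Z_n=\phi_\omega^*Z$. Consider the faces of $Y_j$. For a factor $\sigma_i$, the two terms cancel at $1$ and vanish at $0$ by \eqref{eqn:face}. The faces of the factor $\id$ also vanish by \eqref{eqn:face}. For the factor $h_j$, the face $u=1$ is degenerate, the face $u=0$ is $Z_{j-1}$, and the faces $t=0,1$ have difference $Z_j$. Thus $\partial Y_j=\pm(Z_j-Z_{j-1})$, and $Z$ is a boundary.
\end{proof}

\subsection{Linear projections}

Let $\Lambda$ be the variety of $(d+1)$-tuples $\ell$ of linear forms on $\P^N$ without common zero on $\ov X$. It is dense and open in an affine space. Each $\ell$ defines a finite map $\pi:\ov X\to\P^d$. Its restriction $\pi_X$ to $X$ is flat, being a quasi-finite map of smooth varieties of equal dimension. Let $J$ be the nilpotent Jordan block of size $d+1$, and put
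\[
\Pi:X\times\square\to\P^d,\qquad\Pi(y,u)=(1+uJ)\,\pi(y).
\]
This map and its restrictions to $u=0,1$ are flat. So an admissible cycle $V$ on $\ov X\times\square^n$ gives an admissible cycle $HV=\Pi^*\pi_*V$ on $X\times\square\times\square^n$, with
\[
\partial_1^0HV=\pi_X^*\pi_*V,\qquad\partial_{i+1}^\epsilon HV=H\partial_i^\epsilon V.
\]

\begin{lem}\label{lem:project}
Let $V$ be admissible of codimension $q$, with $V|_X\in A_e$. For general $\ell$:
\begin{enumerate}
\item $HV\in A_e$ and $\partial_1^1HV\in A_0$;
\item if $e\ge1$, then $\partial_1^0HV-V|_X\in A_{e-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix geometric points $x\in\ov X$, $y\in X$ and $u\in\square$ with $(x,u)\ne(y,0)$. We claim that the condition $\pi(x)=\Pi(y,u)$ has codimension $\ge d$ in $\Lambda$. Lift $x$ and $y$ to vectors. If $x\ne y$, the linear map $\ell\mapsto(\ell(x),(1+uJ)\ell(y))$ is surjective, and proportionality of two nonzero vectors has codimension $d$. If $x=y$ and $u\ne0$, the condition says that $\ell(y)$ lies on the line $\ker J$. This proves the claim.

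For $W\in\sW$, write $y\in X$ for the image of $w\in W$, and put
\[
B=\{(w,u,(x,t))\in W\times\square\times|V| : \pi(x)=\Pi(y,u),\ (x,u)\ne(y,0)\}.
\]
Let $G\times F\subset\square\times\square^n$ be a face. By the claim, for general $\ell$,
\[
\dim B_{G\times F}\le\dim W+\dim G+\dim|V|_F-d\le\dim W-q+\dim(G\times F).
\]
So $B$ has level $\le\dim W-q$. Now $W\times_X|HV|$ is covered by the image of $B$ and a copy of $W\times_{\ov X}|V|$ lying over $u=0$. This proves (1).

For (2), let $p_1,p_2$ be the projections of $\ov X\times_{\P^d}X$, and let $\Delta$ be the diagonal embedding of $X$ in it. By \cite[Proposition 1.7]{Fulton}, the cycle in (2) is $p_{2*}R$, where $R=p_1^*V-\Delta_*(V|_X)$. Let $U\subset X$ be the \'etale locus of $\pi_X$. Then $\Delta|_U$ is an open immersion, so $R$ vanishes over $\Delta(U)$. Hence $W\times_X|p_{2*}R|$ is covered by the image of the face $u=0$ of $B$ and the part of $W\times_{\ov X}|V|$ over $X\setminus U$.

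Since $X$ is smooth, a general $\pi$ is \'etale at any given point of $X$. So for general $\ell$, the set $U$ meets the image of every irreducible component of every $W\times_{\ov X}|V|_F$. The part over $X\setminus U$ then has smaller dimension, which proves (2).
\end{proof}

\begin{thm}[Bloch's moving lemma]\label{thm:moving}
Let $X$ be smooth and quasi-projective over any field $k$. Then $z^q_\sW(X,\bullet)\subset z^q(X,\bullet)$ is a quasi-isomorphism.
\end{thm}

\begin{proof}
First let $k$ be infinite. We may assume $X$ connected. Let $e\ge1$. By Proposition \ref{prop:extend}, the map $A'_e/A'_{e-1}\to A_e/A_{e-1}$ is a quasi-isomorphism. By Lemma \ref{lem:normal}, each class of the target is thus represented by an extendable $Z$ with all $\partial_i^\epsilon Z\in A_{e-1}$. Apply Lemma \ref{lem:project}, with one general $\ell\in\Lambda(k)$, to $\ov Z$ and to all $\partial_i^\epsilon\ov Z$. It shows that $H\ov Z\in A_e$, and that modulo $A_{e-1}$ the face $\partial_1^0H\ov Z$ is $Z$ while all other faces vanish. So $A_e/A_{e-1}$ is acyclic, and therefore so is $A_q/A_0$.

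Let $k$ be finite and $p$ any prime. A class of $A_q/A_0$ dies over the union of the extensions of $k$ of $p$-power degree, hence over one of them. By push-forward it is killed by a power of $p$. Using two primes, we see that it is zero.
\end{proof}

\section{The module structure}\label{sec:module}

In this section we realize each cycle complex as $\bigcap_i\ker\partial_i^0$, so that its elements are actual cycles. We treat connected components separately.

\subsection{Construction of the product}

Let $T\to X\times\square^n$ have level $\le s$. We say $\alpha\in z^r(X,m)$ is \emph{in good position} with $T$ if $|\alpha|\times_XT\to\square^{m+n}$ has level $\le s-r$. This holds for all $\alpha$ in $z^r_\sW(X,\bullet)$ once $\sW$ contains the irreducible components of all $T_F$. By Theorem \ref{thm:moving}, every class has a representative in good position with finitely many given $T$.

Let $\beta\in z_s(X|D,n)$, and let $\alpha$ be in good position with $|\beta|$. Pull both cycles back to $X\times\square^m\times\square^n$, and let $\alpha\cap\beta$ be their intersection product. It is supported in $|\alpha|\times_X|\beta|$. So it is admissible, and it has modulus $D$ by Lemma \ref{lem:modulus}. By \S\ref{sec:standard}, its faces are $\partial_i^\epsilon\alpha\cap\beta$ and $\alpha\cap\partial_i^\epsilon\beta$. Hence it lies in $z_{s-r}(X|D,m+n)$, and
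\[
\partial(\alpha\cap\beta)=\partial\alpha\cap\beta+(-1)^m\alpha\cap\partial\beta.
\]

For a finitely generated subcomplex $B\subset z_s(X|D,\bullet)$ and a large enough $\sW$, we obtain a chain map $z^r_\sW(X,\bullet)\otimes B\to z_{s-r}(X|D,\bullet)$. By Theorem \ref{thm:moving} it induces
\[
\CH^r(X,m)\otimes H_n(B)\to\CH_{s-r}(X|D,m+n).
\]
These pairings are compatible with enlarging $\sW$ and $B$. Their direct limit over $B$ is the cap product. It can be computed on any representatives in good position.

Likewise, for $f:X\to Y$, the map $f^*:\CH^r(Y,m)\to\CH^r(X,m)$ is defined by pulling back cycles of $z^r_{\{f\}}(Y,\bullet)$.

\subsection{Proof of Theorem \ref{thm:main}}

Fix a representative $\beta$ of $b$. By \S\ref{sec:standard}, each formula holds as an equality of cycles once every product in it is taken in good position. So we only have to choose the other representatives.

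(1) The assertion about $[X]$ is clear. Choose $\alpha'$ in good position with $|\beta|$, and then $\alpha$ in good position with $|\alpha'|$ and $|\alpha'|\times_X|\beta|$. The triple fiber product has the expected level. It contains both $|\alpha\cup\alpha'|\times_X|\beta|$ and $|\alpha|\times_X|\alpha'\cap\beta|$.

(2) Choose $\alpha$ in good position with $|\beta|$. By flatness, $f^*\alpha$ is in good position with $|f^*\beta|$.

(3) Choose $\alpha$ on $Y$ in good position with $X\to Y$ and with $|\beta|\to Y\times\square^n$. Then $f^*\alpha$ is defined. The set $|\alpha|\times_Y|\beta|$ contains $|f^*\alpha|\times_X|\beta|$, and its image under $f$ contains $|\alpha|\times_Y|f_*\beta|$.

(4) Choose $\alpha$ on $X$ in good position with $f^{-1}|\beta|$. The image of $|\alpha|\times_Xf^{-1}|\beta|$ under $f$ contains $|f_*\alpha|\times_Y|\beta|$. \qed

\section{Vanishing of higher $0$-cycles}\label{sec:zero}

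We begin with the reduction to curves from \cite[\S5]{KP}. The group in Theorem \ref{thm:vanish} is generated by the closed points $z$ of $(X\setminus D)\times(\square\setminus\{0,1\})^n$. Using push-forward from $X_{k(z)}$, we may assume that $z=(x,t_1,\dots,t_n)$ is rational. Let $C\to X$ be a finite map from a smooth curve, with image disjoint from $D$. Product with $(t_1,\dots,t_n)$ and push-forward give maps
\begin{equation}\label{eqn:curve}
\Pic(C)\to\CH^{n+1}(C,n)\to\CH^{r+n}(X|D,n).
\end{equation}

\subsection{Over algebraically closed fields}

The next lemma is classical. The two numbers compared in its proof also appear in the count of conics in \cite[Proposition 3.2]{BH}.

\begin{lem}\label{lem:conic}
Let $k=\ov k$ and $r\ge2$. Let $g$ be a polynomial of degree $\le r$ on $\A^r$ with $g(0)=0$. Then $g$ vanishes on a rational curve through $0$.
\end{lem}

\begin{proof}
Let $g_1,\dots,g_r$ be the homogeneous parts of $g$. A nontrivial common zero gives a line, so assume there is none. For $a,b\in k^r$ and $u\in k$, put
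\[
\gamma(s)=\frac{as+bs^2}{1+us},\qquad(1+us)^rg(\gamma(s))=\sum_{j=1}^{2r}P_j(a,b,u)s^j.
\]
We need a common zero of the $P_j$ with $(a,b)\ne0$. Suppose there is none. If $a,b,u$ have weights $1,2,1$, then $P_j$ has weight $j$, and $P_1,\dots,P_{2r},u$ is a regular sequence. So $R=k[a,b,u]/(P_1,\dots,P_{2r})$ is free over $k[u]$ of rank $(2r)!/2^r$. Thus $R/(u-1)$ has this length, and it is supported at $a=b=0$.

For $u=1$ and $\sigma=1+s$, we have $\gamma=b(\sigma-1)+(b-a)(\sigma^{-1}-1)$. The coefficients of $\sigma^j$ and $\sigma^{-j}$ in $g(\gamma)$ vanish in $R/(u-1)$. For $1\le j\le r$, their terms of lowest ordinary degree are $g_j(b)$ and $g_j(b-a)$. These $2r$ forms have no nontrivial common zero, so the length is at most $(r!)^2$. This contradicts $\binom{2r}{r}>2^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vanish}(1)]
Translate $x$ to $0$ and write $D_{\rm red}=\{1+g=0\}$ with $g(0)=0$. Let $C$ be the normalization of the closed curve in $\A^r$ given by the lemma. It avoids $D$ and is open in $\A^1$. So $[z]$ lies in the image of $\Pic(C)=0$ under \eqref{eqn:curve}.
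\end{proof}

\subsection{Over finite fields}

Here we use an isogeny argument in the spirit of Kahn \cite{Kahn}.

\begin{proof}[Proof of Theorem \ref{thm:vanish}(2)]
The data descend to a finite field, so assume $k$ finite. Some function on $X$ is $0$ at $x$ and $1$ on $D$. As $r\ge2$, its zero set contains a closed curve through $x$. Normalize this curve and extend scalars. We get a finite extension $K/k$ and a smooth geometrically connected affine $K$-curve $C$, finite over $X$ and avoiding $D$, with a point $x'\in C(K)$ above $x$.

Let $Q=\#K$, and let $\Fr$ be the Frobenius of $K$. The endomorphism $Q\Fr-1$ of the Jacobian of the completion of $C$ has differential $-1$, so it is surjective on $\ov K$-points. As $C$ is affine, these points surject onto $\Pic(C_{\ov K})$. Hence $x'=Q\Fr(P)-P$ in $\Pic(C_L)$ for some finite $L/K$ and some $P$.

Recall that $\CH^1(\operatorname{Spec}L,1)=L^\times$, with push-forward given by the norm \cite{Totaro}. For $P'\in\Pic(C_L)$ and $b\in L^\times$, let $\langle P',b\rangle\in\CH^{r+n}(X|D,n)$ be the push-forward of $P'\times b\times(t_2,\dots,t_n)$. This symbol is bilinear and invariant under $\operatorname{Gal}(L/K)$. The norm $L^\times\to k^\times$ is surjective, so we may choose $b$ whose norm is the class of the point $t_1$. Then
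\[
[z]=\langle x',b\rangle=\langle\Fr(P),b^Q\rangle-\langle P,b\rangle=0.\qedhere
\]
\end{proof}

\end{document}
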